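\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}

\begin{document}

\title[Rossi's Conjecture Fails for a Positive Proportion]{Rossi's Conjecture Fails for a Positive Proportion of Gorenstein Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13H10, 20M14; Secondary 13D40, 14H20, 05A16}
\keywords{Hilbert function of local ring, monomial curve, symmetric numerical semigroup, iterated sumset, semigroup gluing, Rossi's conjecture}

\begin{abstract}
We prove that a positive proportion of the Gorenstein monomial curves of genus $g$ have a Hilbert function that decreases at some level. More precisely, as $g\to\infty$ in a residue class modulo $3$, the sequence $(m-H(k))_{k\ge2}$, where $m$ is the multiplicity, has a limit distribution. We give this distribution explicitly and describe its support by Macaulay's inequalities. In particular, every finite pattern of rises and drops from level $3$ on occurs with positive density. Gluing behaves in the opposite way. It preserves non-decreasing Hilbert functions outside an exponentially small proportion of cases, and in each fixed embedding dimension almost all complete intersection monomial curves have Cohen-Macaulay tangent cones.
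\end{abstract}

\maketitle

\section{Introduction}

This article determines how the Hilbert function of a typical Gorenstein monomial curve behaves. Rossi's conjecture \cite[Problem 4.9]{rossi} predicted that a one-dimensional Gorenstein local ring has a non-decreasing Hilbert function. Without the Gorenstein hypothesis this fails already for monomial curves \cite{hw}, although it holds for all one-dimensional Cohen-Macaulay rings of embedding dimension three \cite{elias}. Arslan and Mete \cite{am}, Arslan, Mete and \c{S}ahin \cite{ams}, and Jafari and Zarzuela Armengou \cite{jz} verified the conjecture for large families, mostly by gluing semigroups. Oneto, Strazzanti and Tamone \cite{ost} then disproved it by duplicating specially designed almost symmetric semigroups. They obtained arbitrarily large drops at every level $k\ge2$ outside the progressions $14+22\N$ and $35+46\N$.

The known counterexamples are very special, and they leave room for the conjecture to be true for almost all curves. This suggests the following.

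\begin{quotation}
\textit{Question}. Does the proportion of Gorenstein monomial curves of genus $g$ with non-decreasing Hilbert function tend to $1$?
\end{quotation}

We show that it does not. In each residue class of $g$ modulo $3$, the proportion converges to a number strictly between $0$ and $1$ (Corollary \ref{cor:rossi}). This follows from our main result, Theorem \ref{thm:main}, which gives the limit distribution of the Hilbert function in degrees $\ge2$, relative to the multiplicity, together with its exact support. A drop of any given size at any given level $k\ge3$ has positive density, whereas drops at level $2$ have density zero. Theorem \ref{thm:all} is a companion result for all monomial curves.

The families obtained by gluing give a different picture. In \cite{ams} it is asked whether gluing preserves non-decreasing Hilbert functions, with complete intersections as the main case of interest. We prove that the answer is yes for almost all gluings (Theorem \ref{thm:gluing}), and that almost all complete intersections of a fixed embedding dimension have non-decreasing Hilbert functions (Theorem \ref{thm:ci}). These two results are density statements. In particular, we do not settle the question of \cite{ams} for every glued curve in affine $4$-space.

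The main proof translates the Hilbert function into the growth of the iterated sumsets of a set of integers, and then compares this set with a random one. The use of Macaulay's theorem for sumsets is due to Eliahou and Mazumdar \cite{em}. That the sumset of a random set misses few integers is a standard fact \cite{mo}, and Kaplan and Singhal \cite{ks} use estimates of this kind to find the typical embedding dimension of a numerical semigroup. For the total numbers of semigroups we rely on theorems of Backelin \cite{backelin} and Zhai \cite{zhai}, stated below.

We now fix the notation. We write $\N=\{0,1,2,\dots\}$, all intervals are intervals of integers, and $kX$ is the set of sums of $k$ elements of $X$, repetitions allowed. The \textit{genus} $g$ of a numerical semigroup $S$ is $|\N\setminus S|$, which is the $\delta$-invariant of the associated monomial curve. For $S\ne\N$, we put $M=S\setminus\{0\}$, and we denote the multiplicity by $m=\min M$ and the Frobenius number by $F=\max(\N\setminus S)$. Over any field $K$, the local ring $K[[S]]$ of the curve has Hilbert function
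\[
H_S(0)=1,\qquad H_S(k)=|kM\setminus(k+1)M|\quad(k\ge1).
\]
It \textit{decreases at level $k$} if $H_S(k)<H_S(k-1)$. By \cite{kunz}, the ring is Gorenstein if and only if $S$ is \textit{symmetric}, that is, exactly one of $z$ and $F-z$ lies in $S$ for each $z\in\mathbb Z$. In that case $F=2g-1$. Counting monomial curves always means counting their semigroups.

\section{Hilbert Functions and Iterated Sumsets}

In this section, we express the Hilbert function through sumsets and find all the sequences that arise in this way. For a set $A$ with $0\in A\subseteq\N$, put
\[
d_k(A)=|(k+1)A\setminus kA|\quad(k\ge1),\qquad d(A)=(d_2(A),d_3(A),\dots).
\]
For a numerical semigroup $S\neq\N$, put
\[
A_S=\{s-m: s\in M\},\qquad \rho_k(S)=m-H_S(k).
\]

\begin{lemma}\label{lem:defect}
We have $\rho_k(S)=d_k(A_S)$ for all $k\ge1$.
\end{lemma}

\begin{proof}
We have $m+kM\subseteq(k+1)M\subseteq kM$, and $kM\setminus(m+kM)$ has exactly one element in each class modulo $m$. Hence $m-H_S(k)=|(k+1)M\setminus(m+kM)|$. Now translate by $-(k+1)m$.
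\end{proof}

Recall Macaulay's notation. If $a=\binom{a_j}{j}+\dots+\binom{a_1}{1}$ with $a_j>\dots>a_1\ge0$, then $a^{\langle j\rangle}=\binom{a_j+1}{j+1}+\dots+\binom{a_1+1}{2}$.

\begin{definition}
A sequence $d=(d_2,d_3,\dots)$ in $\N$ is \textit{admissible} if it is eventually zero and $d_{k+1}\le d_k^{\langle k+1\rangle}$ for all $k\ge2$.
\end{definition}

By Macaulay's theorem \cite[Theorem 4.2.10]{bh}, the dimensions of the components of degrees $3,4,\dots$ of an Artinian standard graded algebra form an admissible sequence. Conversely, let $d$ be admissible. For large $n$ the same theorem applies to $1,n,\binom{n+1}2,d_2,d_3,\dots$. It gives a finite set $\mathcal O$ of monomials in $x_1,\dots,x_n$ that is closed under taking divisors, contains all the variables, and has $d_k$ elements of degree $k+1$ for each $k\ge2$.

\begin{lemma}\label{lem:macaulay}
If $0\in A\subseteq\N$ and $2A$ is cofinite, then $d(A)$ is admissible. Conversely, every admissible sequence equals $d(B)$ for some cofinite set $B$ with $0\in B\subseteq\N$.
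\end{lemma}

\begin{proof}
Let $U=K[ut^a:a\in A]/(u)$, graded by the exponent of $u$. Then $\dim U_{k+1}=d_k(A)$, and $\sum_{k\ge2}d_k(A)\le|\N\setminus2A|<\infty$. So finitely many elements of $U_1$ generate a subalgebra that agrees with $U$ in degrees $\ge3$. Thus $d(A)$ is admissible.

For the converse, take $\mathcal O$ as above, and let $s$ exceed the degrees of all its elements. Put $Q=(s+1)^n$, $a_j=Q+(s+1)^{j-1}$ and $N=(s+1)Q$. To a monomial $w=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ attach the value
\[
v(w)=\sum_j\alpha_ja_j=Q\deg w+\sum_j\alpha_j(s+1)^{j-1}.
\]
Expansion in base $s+1$ shows that $v(w)<N$ if and only if $\deg w\le s$, and that $v$ is injective on these monomials. Define
\[
B=\{0,a_1,\dots,a_n\}\cup\{v(w):w\notin\mathcal O\}\cup[N,\infty).
\]
We claim that $kB=B\cup\{v(w):w\in\mathcal O,\ \deg w\le k\}$ for $k\ge1$. The right side lies in $kB$ because $0\in B$. An element of $kB$ smaller than $N$ has the form $v(w_1\cdots w_k)$, where each $w_j$ is $1$, a variable, or a monomial outside $\mathcal O$. If the product is outside $\mathcal O$, its value lies in $B$. Otherwise every $w_j$ lies in $\mathcal O$, so the product has degree at most $k$. This proves the claim.

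The monomials of degree $\ge2$ in $\mathcal O$ have distinct values, and none of these values is in $B$. Hence $d_k(B)$ is the number of monomials of degree $k+1$ in $\mathcal O$.
\end{proof}

Fix $0<\theta<1$. Let $\A$ be the random subset of $\N$ that contains $0$ and contains each positive integer independently with probability $\theta$. Let $G_T$ be the event that $2\A$ contains every integer greater than $T$.

\begin{lemma}\label{lem:random}
\begin{enumerate}
\item[(a)] $\Prob(G_T)\to1$ as $T\to\infty$. In particular, $d(\A)$ is almost surely admissible.
\item[(b)] Let $B\subseteq\N$ be cofinite with $0\in B$, and let $B_T$ be the event $\A\cap[0,T]=B\cap[0,T]$. Then $\Prob(G_T\mid B_T)\to1$. For large $T$, we have $d(\A)=d(B)$ on $G_T\cap B_T$.
\item[(c)] $\Prob(d(\A)=d)>0$ for every admissible $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $[N,\infty)\subseteq B$. Given $B_T$, the integers $\ge N$ belong to $\A$ independently, each with probability at least $\theta$. The pairs $\{a,t-a\}$ with $N\le a<t/2$ are disjoint. Hence
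\[
1-\Prob(G_T\mid B_T)\le\sum_{t>T}(1-\theta^2)^{t/2-N}\longrightarrow0.
\]
The same estimate, with $N=1$ and no conditioning, gives (a).

For any $A\subseteq\N$, the sets $kA\cap[0,T]$ depend only on $A\cap[0,T]$. So two sets containing $0$ have the same sequence $d$ if they agree on $[0,T]$ and their two-fold sumsets both contain $(T,\infty)$. This completes (b). Part (c) follows from (b) and Lemma \ref{lem:macaulay}.
\end{proof}

\section{Gorenstein Monomial Curves of Large Genus}

Let $\mathcal S_g$ be the set of symmetric numerical semigroups of genus $g$. Backelin \cite[Proposition 1]{backelin} proved that $|\mathcal S_g|/2^{g/3}$ has a finite positive limit along each residue class of $g$ modulo $3$; this formulation is also given in \cite{ks}. We use only the consequence
\begin{equation}\label{eq:backelin}
|\mathcal S_g|=O(2^{g/3}).
\end{equation}
Until Theorem \ref{thm:all}, the random set $\A$ has parameter $\theta=1/2$. For $r\in\mathbb Z$ and $i\in\{0,1,2\}$, put
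\[
w_r=2^{r/3}\,\Prob(r\notin3\A),\qquad W_i=\sum_{r\equiv i\ (\mathrm{mod}\ 3)}w_r .
\]

\begin{theorem}\label{thm:main}
The sums $W_i$ are finite. Fix $i$, and let $g\to\infty$ with $2g-1\equiv i\pmod 3$. For every set $\mathcal D$ of integer sequences, the proportion of $S\in\mathcal S_g$ with
\[
(\rho_2(S)-1,\ \rho_3(S),\ \rho_4(S),\ \dots)\in\mathcal D
\]
converges to
\[
\pi_i(\mathcal D)=\frac1{W_i}\sum_{r\equiv i\ (\mathrm{mod}\ 3)}2^{r/3}\,\Prob\bigl(r\notin3\A,\ d(\A)\in\mathcal D\bigr).
\]
The probability measure $\pi_i$ is concentrated on the admissible sequences and gives positive mass to each of them. Moreover, the proportion of $S\in\mathcal S_g$ with $H_S(1)<H_S(2)$ tends to $1$.
\end{theorem}

For the proof we first count the elements of $\mathcal S_g$ of a given multiplicity. The exact formula for large multiplicity turns out to be an upper bound for small multiplicity. This will let us discard small multiplicities using only \eqref{eq:backelin}.

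\begin{lemma}\label{lem:count}
Let $2\le m\le g-1$, and put $F=2g-1$, $r=F-3m$ and $n=g-1-m$. Let $\mathcal S_{g,m}$ be the set of $S\in\mathcal S_g$ of multiplicity $m$. Then
\begin{equation}\label{eq:count}
|\mathcal S_{g,m}|\le2^n\,\Prob(r\notin3\A)=2^{(g-2)/3}w_r.
\end{equation}
If $2m\ge g$, then equality holds, and $S\mapsto A_S\cap[0,n]$ is a bijection from $\mathcal S_{g,m}$ onto the family of sets $X$ with $0\in X\subseteq[0,n]$ and $r\notin3X$.
\end{lemma}

\begin{proof}
The two expressions on the right of \eqref{eq:count} agree because $3n=g-2+r$. By symmetry, any $S\in\mathcal S_g$ is determined by $S\cap[0,g-1]$.

Put $Y=m+\A$, so that $r\notin3\A$ means $F\notin3Y$. For $S\in\mathcal S_{g,m}$, let $D=2M\cap[0,g-1]$, and let $E_S$ be the event that
\begin{enumerate}
\item[(i)] $Y$ and $S$ agree on $[m+1,g-1]\setminus D$, and
\item[(ii)] $F-z\notin Y$ for every $z\in D$.
\end{enumerate}
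Condition (i) concerns $n-|D|$ integers in $[m+1,g-1]$, and (ii) concerns $|D|$ integers $\ge g$. Therefore $\Prob(E_S)=2^{-n}$.

On $E_S$, the set $Y\cap[0,g-1]$ lies in $M$ and contains all the minimal generators of $S$ that are smaller than $g$. So it determines $S\cap[0,g-1]$, and the events $E_S$ are pairwise disjoint.

Suppose that $E_S$ holds and $F=y_1+y_2+y_3$ with $y_j\in Y$. Since $F\notin S$, one summand, say $y_3$, is at least $g$. Then $y_1+y_2\le g-1$, so $y_1+y_2\in D$, and this contradicts (ii). Hence each $E_S$ is contained in the event $r\notin3\A$, which proves \eqref{eq:count}.

Now let $2m\ge g$. The map in the statement is injective, and its values satisfy $r\notin3X$ because $F\notin S$. Given $X$, define
\[
S_0=\{0\}\cup(m+X),\qquad S=S_0\cup\{z\ge g:F-z\notin S_0\}.
\]
For each integer $z$, exactly one of $z$ and $F-z$ lies in $S$. Thus $S$ is closed under addition provided that $F\notin3S$. Suppose that three elements of $S$ have sum $F$. None of them is $0$, since $F\notin2S$. None is $\ge g$, since $g+2m>F$. So all three lie in $m+X$, contrary to $r\notin3X$. Hence $S\in\mathcal S_{g,m}$, and $S$ maps to $X$. Finally, $2m\ge g$ gives $r\le n$. So the event $r\notin3\A$ depends only on $\A\cap[0,n]$, and equality holds in \eqref{eq:count}.
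\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r\equiv i\pmod3$ and put $m=(2g-1-r)/3$. For large $g$ we have $g/2\le m\le g-1$, so $|\mathcal S_{g,m}|=2^{(g-2)/3}w_r$. By \eqref{eq:backelin}, the finite partial sums of $W_i$ are therefore uniformly bounded. Thus $W_i<\infty$.

Keep $r$ fixed and $g$ large, and put $n=g-1-m$ and $L=F-2m=2n+1$. Then $n<m$ and $n\to\infty$. For $S\in\mathcal S_{g,m}$ and $a\ge0$, symmetry shows that $a\in A_S$ if and only if $F-m-a\notin S$, that is, if and only if $a\ne L+m$ and $L-a\notin A_S$. Accordingly, define
\begin{equation}\label{eq:Ag}
\A_g=(\A\cap[0,n])\cup\{a\in[n+1,L]:L-a\notin\A\}\cup\bigl((L,\infty)\setminus\{L+m\}\bigr).
\end{equation}
By Lemma \ref{lem:count}, for any family $\mathcal P$ of subsets of $\N$,
\begin{equation}\label{eq:transfer}
\frac{|\{S\in\mathcal S_{g,m}:A_S\in\mathcal P\}|}{2^{(g-2)/3}}=2^{r/3}\,\Prob(r\notin3\A,\ \A_g\in\mathcal P).
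\end{equation}
We claim that, with probability tending to $1$,
\begin{equation}\label{eq:claim}
d(\A_g)=d(\A)+(1,0,0,\dots)\qquad\text{and}\qquad d_1(\A_g)>d_2(\A_g).
\end{equation}

Think of $\A$ as given by one fair coin for each positive integer. For $0<a<L$, whether $a\in\A_g$ is decided by the coin at $\min(a,L-a)$. Let $0<t<L$. There are at least $(t-2)/2$ pairs $\{a,t-a\}$ with $1\le a<t/2$. Each pair uses two different coins, because $t\ne L$, and each coin is used by at most two pairs. We can therefore select at least a third of the pairs so that no coin is used twice. The selected pairs lie in $\A_g$ independently, each with probability $1/4$. Hence
\[
\Prob(t\notin2\A_g)\le(3/4)^{(t-2)/6}.
\]

Fix $T\geq1$ and assume $n>2T+1$. Consider the event that $G_T$ holds, that $\A$ contains some $a\in[1,T]$, and that $(T,L)\subseteq2\A_g$. Its complement has probability at most
\[
1-\Prob(G_T)+2^{-T}+\sum_{t>T}(3/4)^{(t-2)/6}.
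\]
This bound does not depend on $g$ and tends to $0$ as $T\to\infty$. So it suffices to check \eqref{eq:claim} on this event.

Every integer greater than $L$, except $L+m$, lies in $\A_g$. Also $L+m=a+(L+m-a)\in2\A_g$, since $0<a<m$. By \eqref{eq:Ag} we have $L\notin2\A_g$, while $L=a+(L-a)\in3\A_g$, since $T<L-a<L$. Thus $L$ is the only integer greater than $T$ that is missing from $2\A_g$, and it contributes $1$ to $d_2(\A_g)$. On $[0,T]$ the sets $k\A_g$ and $k\A$ agree for all $k$, and $2\A\supseteq(T,\infty)$. This gives the first part of \eqref{eq:claim}, and also $d_2(\A_g)\le T+1$. Exactly $n$ elements of $[1,L-1]$ lie outside $\A_g$, and those greater than $T$ lie in $2\A_g$. So $d_1(\A_g)\ge n-T>T+1$, which proves the claim.

By Lemma \ref{lem:defect}, \eqref{eq:transfer} and \eqref{eq:claim}, the number of $S\in\mathcal S_{g,m}$ with $(\rho_2(S)-1,\rho_3(S),\dots)\in\mathcal D$, divided by $2^{(g-2)/3}$, tends to
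\[
2^{r/3}\,\Prob(r\notin3\A,\ d(\A)\in\mathcal D).
\]
By \eqref{eq:count}, this quotient is at most $w_r$ whenever $2\le m\le g-1$. At most one $S\in\mathcal S_g$ has multiplicity $\ge g$. Since $W_i<\infty$, we may sum over $r$ by dominated convergence. Taking $\mathcal D$ to be the set of all sequences gives $|\mathcal S_g|\sim2^{(g-2)/3}W_i$, and the formula for $\pi_i$ follows. The same summation, with the second part of \eqref{eq:claim}, proves the statement about $H_S(1)<H_S(2)$.

By Lemma \ref{lem:random}(a), $\pi_i$ is concentrated on the admissible sequences. For $r<0$ the condition $r\notin3\A$ always holds. Hence each admissible sequence has positive mass, by Lemma \ref{lem:random}(c).
\end{proof}

\begin{corollary}\label{cor:rossi}
Let $g\to\infty$ in a fixed residue class modulo $3$, and consider the Gorenstein monomial curves of genus $g$.
\begin{enumerate}
\item[(a)] The proportion that violate Rossi's conjecture converges to a limit strictly between $0$ and $1$.
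\item[(b)] Let $\ell\ge3$ and let $\delta_3,\dots,\delta_\ell$ be arbitrary integers. The proportion with $H_S(k)-H_S(k-1)=\delta_k$ for $3\le k\le\ell$ converges to a positive limit.
\end{enumerate}
\end{corollary}

\begin{proof}
For (b), take $\rho_2$ large, $\rho_k=\rho_{k-1}-\delta_k$ for $3\le k\le\ell$, and $\rho_k=0$ for $k>\ell$. For fixed $j$, we have $a^{\langle j\rangle}-a\ge\binom{a_j}{j+1}\to\infty$ as $a\to\infty$. So $(\rho_2-1,\rho_3,\dots)$ is admissible, and Theorem \ref{thm:main} applies.

For (a), drops at level $2$ have density zero. Hence the proportion with non-decreasing Hilbert function tends to
\[
\pi_i\bigl(\{d:\ d_2+1\ge d_3\ge d_4\ge\cdots\}\bigr).
\]
This is positive because the zero sequence is admissible, and it is less than $1$ by (b).
\end{proof}

\begin{example}
In Lemma \ref{lem:count}, take $n\ge61$, $m=2n+2$, $g=3n+3$ and $X=\{0,1,6\}\cup[31,n]$. Then $r=-1$, so $X$ defines a symmetric semigroup $S$. Here $L=2n+1$ and $(30,L)\subseteq2X$. If $b+6c\le30$ with $0\le b\le5$ and $c\ge0$, then $b+6c$ needs exactly $b+c$ nonzero summands from $X$. Counting these integers, and adding the contribution of $L$, we get
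\[
(\rho_2,\rho_3,\dots)=(5,5,6,4,3,2,1,0,\dots).
\]
For $n=61$ the Hilbert function is
\[
1,\ 87,\ 119,\ 119,\ 118,\ 120,\ 121,\ 122,\ 123,\ 124,\ 124,\dots,
\]
which decreases at level $4$. The drop is caused by the elements of $S$ in $[m,m+30]$. The rest of $X$ only has to supply enough sums, and so the drop survives for a positive proportion of its choices.
\end{example}

We next remove the Gorenstein hypothesis. Let $\varphi=(1+\sqrt5)/2$. Zhai \cite[Theorem 1]{zhai} proved that the number of numerical semigroups of genus $g$ is asymptotic to $C\varphi^g$ for a constant $C>0$. The proof below uses Zhao's description \cite{zhao} of the semigroups with $F<2m$.

\begin{theorem}\label{thm:all}
For a sequence $d=(d_2,d_3,\dots)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $(\rho_2(S),\rho_3(S),\dots)=d$ for some numerical semigroup $S$.
\item[(b)] $d$ is admissible.
\item[(c)] The proportion of numerical semigroups of genus $g$ with $(\rho_2,\rho_3,\dots)=d$ is bounded away from zero for large $g$.
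\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:defect} and \ref{lem:macaulay}, only (b)$\Rightarrow$(c) needs a proof. A word $(k_1,\dots,k_{m-1})$ with entries in $\{1,2\}$ defines the semigroup
\begin{equation}\label{eq:word}
\{0,m\}\cup\{m+j:k_j=1\}\cup[2m,\infty)
\end{equation}
of genus $\sum k_j$, and different words give different semigroups.

Take $\theta=\varphi^{-1}$, so that $1-\theta=\varphi^{-2}$. Put $k_j=1$ if $j\in\A$, and $k_j=2$ otherwise. Let $R_g$ be the event that some initial word $(k_1,\dots,k_{m-1})$ has sum $g$, and in that case let $S$ be its semigroup. Each such semigroup arises with probability $\varphi^{-g}$, and $A_S=\A\cup[m,\infty)$.

Choose a cofinite $B\ni0$ with $d(B)=d$. Fix $T$ such that $(T,\infty)\subseteq B$ and $\Prob(G_T\mid B_T)\ge1-\theta/2$, and let $g>2T$. The partial sums of the $k_j$ can avoid $g$ only by reaching $g-1$, at an index $\ge T$, and then taking a step $2$. Hence $\Prob(R_g\mid B_T)\ge\theta$, and
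\[
\Prob(R_g\cap G_T\cap B_T)\ge\tfrac{\theta}{2}\,\Prob(B_T).
\]
On this event $m>T$, so $A_S$ agrees with $B$ on $[0,T]$, and $2A_S\supseteq(T,\infty)$. Thus $d(A_S)=d$. We have found at least $\frac\theta2\Prob(B_T)\varphi^g$ such semigroups, and Zhai's theorem gives (c).
\end{proof}

\section{Monomial Curves Obtained by Gluing}

In this section, we show that almost all gluings are of the kind for which \cite{ams} gives a positive answer.

Let $S_1=\langle m_1,\dots,m_{e_1}\rangle$ and $S_2=\langle n_1,\dots,n_{e_2}\rangle$ be minimally generated numerical semigroups, of genera $g_1$ and $g_2$. Let $p\in S_1$ and $q\in S_2$ be coprime positive integers, neither a minimal generator of its semigroup. The \textit{gluing} is $S=\langle qm_1,\dots,qm_{e_1},pn_1,\dots,pn_{e_2}\rangle$. Its embedding dimension is $e_1+e_2$. Its defining ideal is generated by those of the two factors and one binomial of weight $pq$ (see \cite[Section 2]{ams}). Hence
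\[
\sum_{s\in S}t^s=(1-t^{pq})\sum_{s\in S_1}t^{qs}\sum_{s\in S_2}t^{ps}.
\]
Expanding at $t=1$ gives the well-known formula
\begin{equation}\label{eq:genus}
g=qg_1+pg_2+\tfrac12(p-1)(q-1).
\end{equation}

If $S_2=\N$, then $S$ is an \textit{extension} of $S_1$. The extension is \textit{nice} if $p$ is a sum of at least $q$ minimal generators of $S_1$, counted with repetition. By \cite[Theorems 2.6 and 3.1]{ams}, a nice extension has a Cohen-Macaulay tangent cone if $S_1$ does, and it has a non-decreasing Hilbert function if $S_1$ does.

\begin{theorem}\label{thm:gluing}
Consider the numerical semigroups of genus $g$ that are gluings. Outside a proportion $O(0.99^g)$ of them, every way of writing the semigroup as a gluing is a nice extension, up to the order of the factors. In particular, outside this proportion, the Hilbert function is non-decreasing whenever those of the two factors are.
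\end{theorem}

\begin{proof}
If $q=2$, then $S_2=\N$, because $q$ is not a minimal generator. The extension is then nice, because $p$ is not a minimal generator either. The case $p=2$ is symmetric.

If $p,q\ge3$, then \eqref{eq:genus} gives $g_1+g_2\le g/3$ and $p,q\le g+1$. By Zhai's theorem there are $O(g^4\varphi^{g/3})=O(1.175^g)$ such gluings.

For a lower bound on the number of all gluings, let $S_1$ be the semigroup \eqref{eq:word} of a word with $k_1=1$. Extend it with $q=2$ and $p=2m+1=m+(m+1)$. By \eqref{eq:genus}, the resulting semigroup $S$ has genus
\[
2\sum_{j=1}^{m-1}k_j+m=4+\sum_{j=2}^{m-1}(2k_j+1).
\]
It determines the word, since $S_1=\{s:2s\in S\}$. So there are at least $a_{g-4}$ gluings of genus $g$, where $a_n$ is the number of compositions of $n$ into parts $3$ and $5$. We have $a_n=a_{n-3}+a_{n-5}$ and $a_n>0$ for $n\ge8$. As $1.19^{-3}+1.19^{-5}>1$, induction gives $a_n\ge c\cdot1.19^n$ for $n\ge8$, with some $c>0$. Finally, $1.175/1.19<0.99$.
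\end{proof}

By Delorme's theorem \cite{delorme}, a numerical semigroup other than $\N$ is a complete intersection if and only if it is a gluing of two complete intersections. This leads to the following counterpart of Corollary \ref{cor:rossi}.

\begin{theorem}\label{thm:ci}
Fix $e\ge2$ and $\varepsilon>0$. Among the complete intersection numerical semigroups of embedding dimension $e$ and genus at most $x$, all but a proportion $O(x^{-1/3+\varepsilon})$ are obtained from $\N$ by successive nice extensions. They therefore have Cohen-Macaulay tangent cones and non-decreasing Hilbert functions.
\end{theorem}

\begin{proof}
Let $c_e(x)$ be the number of these complete intersections, and let $b_e(x)$ be the number of exceptions. Write $f(x)\lesssim x^a$ if $f(x)=O(x^{a+\eta})$ for every $\eta>0$. For a gluing of genus at most $x$, formula \eqref{eq:genus} gives
\[
g_1\le x/q,\qquad g_2\le x/p,\qquad pq\le8x.
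\]
There are $O(x\log x)$ such pairs $(p,q)$. Starting from $c_1(x)=1$, induction on $e$ gives $c_e(x)\lesssim x^{e-1}$.

We show by induction that $b_e(x)\lesssim x^{e-4/3}$. We have $b_2(x)=0$, since $\langle q,p\rangle$ with $q<p$ is a nice extension of $\N$. Let $e\ge3$ and $y=x^{1/3}$. Every exception is of one of the following four kinds.
\begin{enumerate}
\item A gluing with $e_1,e_2\ge2$. The number of these is at most
\[
\sum_{\substack{e_1+e_2=e\\ e_1,e_2\ge2}}\ \sum_{pq\le8x}c_{e_1}(x/q)\,c_{e_2}(x/p)\lesssim x^{e-2}.
\]
\item An extension with $q>y$. Since $\sum_{q>y}q^{1-e}=O(1/y)$, the number of these is at most
\[
\sum_{y<q\le8x}\frac{8x}{q}\,c_{e-1}(x/q)\lesssim x^{e-4/3}.
\]
\item An extension with $q\le y$ that is not nice. Then $p$ is a sum of fewer than $q$ generators of $S_1$, which leaves at most $q^{e-1}$ values of $p$. Since $\sum_{q\le y}q\le y^2$, the number of these is at most
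\[
\sum_{q\le y}q^{e-1}c_{e-1}(x/q)\lesssim x^{e-4/3}.
\]
\item A nice extension of an exception. Since $\sum_q q^{4/3-e}$ converges, the number of these is at most
\[
\sum_{q\le8x}\frac{8x}{q}\,b_{e-1}(x/q)\lesssim x^{e-4/3}.
\]
\end{enumerate}

It remains to show that $c_e(x)\ge cx^{e-1}$ for some $c>0$ and all large $x$. Put $z=x/(2\cdot8^{e-1})$, and choose odd integers $p_j$ with $8^jz<p_j\le2\cdot8^jz$ for $1\le j\le e-1$. Let $T_0=\N$, and let $T_j$ be the extension of $T_{j-1}$ with $q=2$ and $p=p_j$.

We check by induction that $T_j$ is defined and has genus at most $2\cdot8^jz$. This is clear for $T_1=\langle2,p_1\rangle$. In a semigroup of genus $\gamma\ge1$ we have $F+m\le(2\gamma-1)+(\gamma+1)=3\gamma$. So every integer greater than $3\gamma$ is an element but not a minimal generator. As $p_j>6\cdot8^{j-1}z$, this applies to $p_j$ and $T_{j-1}$. By \eqref{eq:genus}, the genus of $T_j$ is at most $4\cdot8^{j-1}z+8^jz\le2\cdot8^jz$.

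Thus $T_{e-1}$ is counted by $c_e(x)$. Different choices give different semigroups, because $p_j$ is the least odd element of $T_j$ and $T_{j-1}=\{s:2s\in T_j\}$. This proves the lower bound.
\end{proof}

\end{document}
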